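# A cube-root bound on the capacity of wireless multihop ad hoc communication along shortest paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** With suitably designed routes, a wireless multihop ad hoc network of $N$ randomly placed nodes carries an end-to-end throughput of order $N^{1/2}$, up to logarithms. Simulations by Krause, Glauche, Sollacher and Greiner indicated that shortest-path routing has a smaller exponent, which depends on the network structure. We prove both effects. With a common transmission power and mean degree $k\ge k_0\log N$, every shortest-path routing has throughput at most $(Nk)^{1/3+o(1)}$, whatever the tie-breaking and scheduling. No common power gives more than $N^{2/5+o(1)}$. In contrast, raising the power of a vanishing fraction of the nodes by a constant factor gives throughput of order $(N/\log N)^{1/2}$ along shortest paths.

## 1 Introduction

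From roads to the Internet, the capacity of a transport network is set by its busiest element. Users prefer short routes, and short routes tend to share the same favourable links. Wireless multihop ad hoc networks are a clean setting for this effect, because their structure is fixed by the node positions and transmission powers alone.

Gupta and Kumar [1] showed that $N$ random nodes can sustain an end-to-end throughput $T_{e2e}$ of order $(N/\log N)^{1/2}$. Franceschetti et al. [2] removed the logarithm. Both works design their routes to spread the load.

Krause, Glauche, Sollacher and Greiner [3] simulated minimum-hop routing instead. Fitting $T_{e2e}\sim N^\gamma$ for $N\le2000$, they found $\gamma=0.38$ for a common power and $\gamma=0.24$ for a minimum-degree rule. They attributed the loss to the most critical node. Numerical optimization of the powers later gave $\gamma\approx0.43$, and larger values in less reliable fits [4]. To our knowledge, it has not been proved that shortest paths lower the asymptotic exponent at all.

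Related rigorous work treats worst-case tradeoffs between route length and load [5] and capacitated flows on disordered lattices [6]. Shortest paths in random spatial networks have been compared numerically with the Kardar–Parisi–Zhang (KPZ) exponents [7,8]. Their merging has been quantified in lattice first-passage percolation [9]. The closest result is the analysis of busy roads in exactly solvable last-passage percolation [10]. For the hop distance no exact solution is known, and a router can exploit its many ties.

Here we prove $\gamma\le1/3$ at logarithmic degree $k_0\log N$, and $\gamma\le2/5$ for every common power. The main new step is an inequality between congestion and disorder. If hop distances deviate from a multiple of the Euclidean distance by $Z$, then every nearly shortest routing overloads some node by a factor $ZN^{-o(1)}$.

Several ideas are borrowed. Disjoint geodesics are counted with the van den Berg–Kesten inequality, as in Ref. [11]. Comparison of fluctuations across scales follows the spirit of Refs. [12,13]. The straightness argument goes back to Newman [14], and the argument of Sect. 5.5 to Ref. [15]. Cube-root fluctuations have recently been announced for other planar metrics (see the account in Ref. [16]). A linear lower bound on the variance of increments, obtained by summing over the distance, appears in Ref. [17], and Sect. 5 follows that plan. We prove the fluctuation bounds that we need, but claim no priority for them. Lattice backbones are a standard device [18].

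Sect. 2 defines the network models and Sect. 3 states the results. Sect. 4 derives them from bounds on distance fluctuations, which are proved in Sect. 5. Sect. 6 concludes. The Appendix collects auxiliary facts, labelled (A1)–(A5).

## 2 Network structure models

### 2.1 Nodes and links

The $N$ nodes are placed independently and uniformly in a square of side $L$. The power of a node determines its range. Two nodes are linked if each is within range of the other. During a transmission, all other nodes within range of the sender or the receiver are blocked.

Throughout, $N$ is large. The constants $c,C>0$ may depend on a fixed small $\varepsilon>0$, but not on $N$ or the degree. An event is *likely* if its probability is $1-O(N^{-2})$.

### 2.2 Network model I: common power

All nodes have the same range, which is our unit of length. The node density is $\rho=N/L^2$ and the mean degree in the bulk is $k=\pi\rho$. For $k\le\frac12\log N$ the network is disconnected with probability tending to one [19], so we assume $k\ge\frac12\log N$. The symbol $k_0$ denotes a sufficiently large absolute constant.

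### 2.3 Network model VI: a lattice of hubs

We continue the numbering of Ref. [3]. Start from model I with $k\sim k_0\log N$ and $L$ a multiple of 20. Divide the square into tiles of side 20. In each tile, the node nearest to the centre becomes a *hub* with range 21. Hubs form a fraction $O(1/\log N)$ of the nodes.

### 2.4 Structural properties of model I

Let $\omega$ be a Poisson process of density $\rho$ in the plane. Model I arises by conditioning on $N$ points in the square. This condition has probability of order $N^{-1/2}$, so likely events keep a probability tending to one.

There is an absolute constant $Q\ge5$ for which the following is likely. If the network is connected, then nodes $x,y$ away from the boundary are at most $Q(1+|x-y|)$ hops apart.

To see this, note that a cell of side $1/3$ is empty with probability at most $N^{-1/60}$. So it is likely that no square of side $10^4$ contains more than 200 empty cells. Two nodes within distance 20 are then surrounded by a ring of occupied cells, of width 1 and bounded radius. By connectivity both are joined to this ring inside a bounded region, and hence to each other by boundedly many hops. Every disc of radius 5 contains a node, so such connections can be concatenated.

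We extend the hop distance to the plane. A hop between nodes of $\omega$ costs 1. A straight *walk* of length $t$ between arbitrary points costs $Q(1+t)$. Let $d(x,y)$ be the least total cost. This metric has a law invariant under rigid motions, cannot increase when nodes are added, and satisfies

$$|x-y|\le d(x,y)\le Q(1+|x-y|).\tag{1}$$

In particular, $d(x,y)$ depends only on the nodes within $Q(1+|x-y|)$ of $x$. Cutting a path at an arbitrary point adds at most $C$ to its cost. On the event above, nodes of a connected network that lie in the *central square*, of side $L/(10Q)$, are at most $d(x,y)$ hops apart.

Call $d$ **$(M,Z)$-flat** if there is a deterministic $\nu\in[1,2Q]$ such that, with probability at least $1-N^{-2}$,

$$\big|\,d(x,y)-\nu|x-y|\,\big|\le Z\qquad\text{whenever }|x|,|y|\le N,\ |x-y|\le M.\tag{2}$$

Otherwise call it **$(M,Z)$-rough**.

## 3 Data traffic and end-to-end throughput

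### 3.1 Routing and load

Traffic is uniform over ordered pairs of nodes. A routing assigns to each pair a probability distribution on paths, and may depend on the whole network. For an adaptive protocol, take the long-run frequencies of the paths. The routing has *detour at most $h$* if no route exceeds the hop distance by more than $h$. Shortest-path routing means $h=0$.

The node inbetweenness $B_i$ is the expected number of the $N(N-1)$ routes on which node $i$ transmits. The throughput $T_{e2e}$ is the largest total packet rate that a collision-free schedule can sustain. It is zero for a disconnected network. A node sends at most one packet per time step, so

$$T_{e2e}\le\frac{N(N-1)}{\sup_iB_i}.\tag{3}$$

Upper bounds on $T_{e2e}$ apply to every medium access control, including that of Ref. [3].

### 3.2 Scaling of the throughput

**Theorem 1.** *Fix $\varepsilon>0$ and sequences $k=k(N)$, $h=h(N)$. With probability tending to one, model I has the following properties.*

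*(a) If $k\ge k_0\log N$, every routing with detour at most $h$ satisfies*

$$T_{e2e}\le N^{\varepsilon}\left[(Nk)^{1/3}+(Nk^3)^{1/4}h^{1/2}\right].\tag{4}$$

*(b) For arbitrary $k$, every shortest-path routing satisfies $T_{e2e}\le N^{2/5+\varepsilon}$.*

*(c) If $k_0\log N\le k\le N^{o(1)}$, every shortest-path routing satisfies $\sup_iB_i\ge N^{5/3-\varepsilon}$.*

**Theorem 2.** *In model VI, let each packet follow a uniformly chosen shortest path. With probability tending to one, $T_{e2e}$ lies between two positive constant multiples of $(N/\log N)^{1/2}$.*

| Network and routing | Exponent $\gamma$ | Status |
|---|---|---|
| designed routes | $1/2$ | proved [1,2] |
| model I, $k=24$, shortest paths | $0.38$ | fit [3] |
| optimized powers, shortest paths | $0.43$ | fit [4] |
| model I, any $k$, shortest paths | $\le2/5$ | Theorem 1 |
| model I, $k=k_0\log N$, shortest paths | $\le1/3$ | Theorem 1 |
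| model VI, shortest paths | $1/2$ | Theorem 2 |

At $k=k_0\log N$, Eq. (4) keeps $\gamma\le1/3$ even with detours of $N^{1/6}$ hops. Reaching $\gamma=1/2$ requires detours of $N^{1/2-o(1)}$ hops.

## 4 Derivation of the end-to-end throughput

### 4.1 Throughput I: the mean-field bound and model VI

Simultaneous senders are more than a unit distance apart, so there are at most $C(1+L)^2$ of them. The mean route has at least $c(1+L)$ hops. As in Ref. [1], both models therefore obey

$$T_{e2e}\le C(1+L).\tag{5}$$

*Proof of Theorem 2.* It is likely that all cells of side $1/200$ are occupied and that each tile has at most $C\rho$ nodes. The hubs then form a square lattice without diagonal links, and every node is within $C$ hops of its hub.

Between hubs at lattice distance $j\ge1$, short links need at least $20j/\sqrt2-1>j$ hops. Thus a shortest path follows a monotone lattice path between its first and last hub.

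A stretch of short links with displacement $t$ needs at least $t$ hops, whereas $C+t/10$ hops suffice through the hubs. So the remaining parts of a shortest path have bounded length. In particular, at most $C\rho^2$ node pairs can use a given first and last hub.

Given these two hubs, the lattice path is uniform among the monotone ones. Fix its displacement $v$ and sum over its starting point. By translation invariance, the probabilities of visiting a given hub add up to at most $|v|_1+1$. Summing over $v$ bounds the load of a hub by $C\rho^2L^3=CN^2/L$. Short links add at most $C\rho N$ transmissions per tile.

Colour the tiles periodically with boundedly many colours, so that tiles of equal colour cannot block each other. Activate the colours in turn, and share each tile's time among the route hops in proportion to their traffic. This sustains a rate $cL$. Together with Eq. (5) and $L\asymp(N/\log N)^{1/2}$, it proves the theorem. ∎

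### 4.2 Throughput II: roughness creates a critical node

**Proposition 1.** *Let $N^\varepsilon\le Z\le M\le LN^{-\varepsilon}$ and $h\le N^{-\varepsilon}ZL/M$. Suppose that $d$ is $(M,Z)$-rough. With probability tending to one, either model I is disconnected, or every routing with detour at most $h$ has*

$$\sup_iB_i\ge N^{2-\varepsilon}Z/L.\tag{6}$$

The idea is that a corridor contains only a few disjoint cheap paths. Traffic spread over more paths pays a surcharge, which nearly shortest routes cannot afford.

*Step 1: choice of a scale.* Put $\bar d(t)=\mathbb E\,d(0,te_1)$ and $\nu=\inf_{0<t\le2M}\bar d(t)/t$. Define the *excess* $X(x,y)=d(x,y)-\nu|x-y|$, and write $X_t$ for the excess at distance $t$. Then $\mathbb EX_t\ge0$ for $t\le2M$.

Let $\eta=\varepsilon/1000$ and $P=10/\eta^3$. For $1\le m\le2M$, let $\sigma(m)$ be the least $s\ge1$ with

$$\mathbb P(|X_t|>s)\le(m/N)^P\qquad\text{for all }t\le m.$$

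Let $U(m)$ be the event that $|X(x,y)|\le C\sigma(m)$ whenever $|x|,|y|\le N$ and $|x-y|\le m-2$. Rounding to lattice points shows that it fails with probability at most $N^5(m/N)^P$. Roughness therefore implies $\sigma(2M)\ge cZ$.

Choose $\ell$ at which $\sigma(m)/m^\eta$ is at least half its supremum, and put $S=\sigma(\ell)$. Then

$$\sigma(m)\le2S(m/\ell)^\eta\quad(1\le m\le2M),\qquad cZN^{-\eta}\le S\le C\ell.\tag{7}$$

*Step 2: anchors.* For $20\le H\le N^{40\eta}$, put $m=\ell/H$ and $w=c\sqrt{\ell S}/H$, with $c$ so small that $w\le m$. Fix a length $t\in[20m,\ell]$.

Take directions $u$ with angular spacing $w/\ell$. For each $u$, take points $a$ on a grid with spacing $m$ along $u$ and $w$ across it. The pairs $(a,b)$ with $b=a+tu$ are the *anchors*. Their number per unit area is at most $CH^3/(\ell S)$.

Let $t-5m\le|x-y|\le t-4m$. Choose $u$ nearest to the direction of $y-x$. Choose $a$ between $m$ and $2m$ behind $x$, with transverse offset at most $w$. This assigns an anchor to $(x,y)$, and Pythagoras' theorem gives

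$$|a-x|,\ |y-b|\le6m,\qquad|a-x|+|x-y|+|y-b|\le t+CS/H.\tag{8}$$

On $U(10m)$, the triangle inequality and Eq. (7) yield

$$X(a,b)\le X(x,y)+CSH^{-\eta}.\tag{9}$$

*Step 3: a large excess is not rare.* We claim that some $t\le\ell$ satisfies

$$\mathbb P(X_t>qS)\ge q,\qquad q=N^{-36\eta^2}.\tag{10}$$

Put $K=N^{\eta^3}$ and $H=K^{3/\eta}$, so that $q=H^{-12}$. Call a pair of points *bad* if $|X|>S/K^2$. Suppose that every pair at distance at most $\ell$ is bad with probability at most $H^{-10}$. We show that this contradicts the definition of $S$.

Fix $T\le\ell$ and put $t=\ell/K$. Work on $U(2t)\cap U(10m)$, which fails with probability at most $\frac12(\ell/N)^P$. All pairs within distance $t$ then have $|X|\le CSK^{-\eta}$.

To bound $X_T$ from above, cut the straight segment into at most $K+1$ pieces, all but the last of length $t$. Then $X_T$ is at most the sum of their excesses.

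To bound $X_T$ from below, cut an optimal path at successive first exits from discs of radius $t-4m$. By Eq. (1) there are at most $CK$ pieces. Their endpoints $x_i$ satisfy

$$\sum_iX(x_i,x_{i+1})+\nu\Big(\sum_i|x_{i+1}-x_i|-T\Big)\le X_T+CK.\tag{11}$$

If $X_T<0$, the bracket is at most $CKS$. The $x_i$ and their anchors then lie in a fixed rectangle of size $C\ell\times CK\sqrt{\ell S}$. Anchors in it have $O(K^2H)$ directions and $O(KH^2)$ positions per direction. Together with the straight pieces, they form a deterministic family of at most $H^4$ pairs.

Pairs whose starting points are mutually more than $Ct$ apart are independent. The probability that the family contains $J$ such bad pairs is at most $H^{-6J}$. For a large constant $J$ this is below $\frac12N^{-P}$.

Outside this event, all bad pairs start in $J$ discs of radius $Ct$. By Eq. (1), an optimal path has length $O(t)$ between two visits to such a disc. So only $O(J)$ straight pieces are bad, and only $O(J)$ pieces of the optimal path have bad anchors. Eqs. (9) and (11) now give

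$$|X_T|\le CJSK^{-\eta}+CK\big(SK^{-2}+SH^{-\eta}+1\big)\le S/2.$$

This holds for every $T\le\ell$ outside probability $(\ell/N)^P$, which is the desired contradiction.

Hence $\mathbb E|X_t|\ge SK^{-2}H^{-10}$ for some $t\le\ell$. Since $\mathbb EX_t\ge0$, the positive part of $X_t$ has mean at least $SH^{-11}$. Also $X_t\le S$ outside probability $(\ell/N)^P$, and $X_t\le CN$ always. Eq. (10) follows.

*Step 4: few disjoint paths are cheap.* Use anchors with the length $t$ of Eq. (10), now with $H=N^{40\eta}$. By Eq. (7), $\sigma(20m)=o(qS)$. In particular $t>20m$.

A *crossing* of $(a,b)$ is a path of hops from a node $x$ within $6m$ of $a$ to a node $y$ within $6m$ of $b$. Its reduced cost is

$$Y=\#\text{hops}+\nu|a-x|+\nu|y-b|-\nu t.$$

On $U(10m)$ we have $X(a,b)\le Y+o(qS)$. So with probability at least $q/2$, no crossing has $Y\le qS/2$. By (A2), there are $r=\lceil q^{-2}\rceil$ node-disjoint crossings of this kind with probability at most $(1-q/2)^r$.

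At most $N^2$ anchors are near the square. It is thus likely that none has $r$ such crossings. It is also likely that all have $X(a,b)\ge-S$, so that all crossings have $Y\ge-2S$. Then any $r'=\lceil20r/q\rceil$ disjoint crossings of one anchor have mean reduced cost at least $qS/3$.

*Step 5: traffic.* By subadditivity, some $t_0\in[M,2M]$ has $\mathbb EX_{t_0}\le1$. Cut a segment into pieces of length $t_0$ and a remainder. Their excesses have a bounded range of dependence. Each is at most $\sigma(2M)$ in modulus outside probability $(2M/N)^P$. Hoeffding's inequality, applied to the truncated variables in each residue class, shows that it is likely that

$$X(x,y)\le CL/M+\sigma(2M)\sqrt{L/M}\,\log N\tag{12}$$

throughout the square. By Eq. (7) and the hypotheses, this bound, $h$ and $S$ are all $o(qSL/\ell)$.

Consider the $cN^2$ or more node pairs in the central square whose distance is at least $cL$. Cut each of their routes into pieces, ending a piece at the first node at distance at least $t-5m$ from its start. This gives at least $cL/\ell$ pieces per route, and one remainder.

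The excess of a piece is its hop count minus $\nu$ times its displacement. On $U(\ell)$ the remainder has excess at least $-CS$. By Eq. (12), the full pieces of a route therefore have total excess at most $o(qSL/\ell)$.

Let $f$ be the total routing weight of the pieces assigned to one anchor. They use each node with weight at most $B=3\sup_iB_i$, where the factor 3 covers their endpoints.

If $f\ge r'B$, rescale them to a flow of value $r'$ that obeys unit node capacities. By (A3) there are $r'$ disjoint crossings whose mean reduced cost is no larger than that of the flow. By Step 4 and Eq. (8), the pieces then have mean excess at least $qS/4$. If $f<r'B$, each piece still has excess at least $-3S$. In both cases their total excess is at least

$$qSf/4-4Sr'B.$$

Summing over the at most $CL^2H^3/(\ell S)$ anchors and comparing with the upper bound gives

$$cN^2\,\frac{qSL}{\ell}\le C\,Sr'B\,\frac{L^2H^3}{\ell S}.$$

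Thus $B\ge cq^4H^{-3}N^2S/L$. With Eq. (7), this proves Eq. (6). ∎

### 4.3 Throughput III: the exponents

Sect. 5 establishes the following two statements for $M\le\sqrt N$ and $Z\ge1$.

**Proposition 2.** *For $k\ge k_0\log N$, the metric is $(M,Z)$-rough with $Z=M^{1/3}\rho^{-2/3}N^{-3\varepsilon}$.*

**Proposition 3.** *For $\frac12\log N\le k\le k_0\log N$, it is $(M,Z)$-rough with $Z=M^{1/5}N^{-\varepsilon}$.*

*Proof of Theorem 1.* For (a), take

$$M=\min\{LN^{-\varepsilon},\ (L/h)^{3/2}\rho^{-1}N^{-6\varepsilon}\}$$

and $Z$ as in Proposition 2. Then $h\le N^{-\varepsilon}ZL/M$. If $Z\ge N^\varepsilon$, Eqs. (3) and (6) give $T_{e2e}\le N^\varepsilon L/Z$. Otherwise Eq. (5) gives $T_{e2e}\le C(1+N^\varepsilon L/Z)$. Moreover,

$$L/Z\le N^{5\varepsilon}\big[(\rho L)^{2/3}+\rho(Lh)^{1/2}\big].$$

Substituting $L^2=N/\rho$ and renaming $\varepsilon$ proves (a). For $h=0$ and $k\le N^{o(1)}$, Eq. (6) proves (c).

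For (b), use Eq. (5) if $k\ge N^{1/5}$, and use (a) if $k_0\log N\le k\le N^{1/5}$. For smaller $k$, combine Propositions 1 and 3 with $M=LN^{-\varepsilon}$. ∎

## 5 Roughness of the hop distance

In Sects. 5.1–5.4 we prove Proposition 2. Assume, for a contradiction, that Eq. (2) holds with the stated $Z$. A *chain* is a sequence of steps of length at most 1 whose interior points are nodes.

### 5.1 The flooding front as a layered model

Let $\kappa$ be smooth and even, with $\kappa(u)=\sqrt{1-u^2}$ for $|u|\le\frac12$ and $-C\le\kappa''\le-1$ everywhere. The *layers* $j=0,1,\dots$ are independent Poisson processes of density $\rho$. Their points $(p,z)\in\mathbb R\times[0,\infty)$ have a position $p$ and a depth $z$. Define

$$g_{j+1}(y)=\max_{(p,z)\in\text{layer }j}\big[g_j(p)-z+\kappa(y-p)\big].\tag{13}$$

The initial profile is either level, $g_0=0$, or a tent, $g_0(y)=-|y|/1000$.

In the plane, put $R_0=\{x:x_1\le g_0(x_2)\}$. Obtain $R_{j+1}$ from $R_j$ by adding the unit discs around its nodes. Let $r_j(y)=\max\{x_1:(x_1,y)\in R_j\}$ be the front of this flood.

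**Lemma 1.** *The layers can be coupled to $\omega$ so that it is likely that $g_j(y)=r_j(y)$ for all $j\le\sqrt N$ and $|y|\le N$.*

*Proof.* Strip $j$ is the set $g_j(x_2)-\frac13<x_1\le g_j(x_2)$. Map the points of layer $j$ with $z<\frac13$ to $(g_j(p)-z,\,p)$, and discard those that fall in earlier strips. The map preserves area and is determined by the earlier layers. Filling the rest of the plane independently therefore gives a Poisson process $\omega$.

We use induction on $j$ in the window $|y|\le N^2-jN$. Steps longer than $N$ are never optimal, since $\kappa(u)\le1-u^2/2$. It is likely that each layer has a point of depth at most $10^{-4}$ in every interval of length $10^{-4}$ of the window.

Suppose that $g_j=r_j$ has slope at most $1/9$, and that strip $j$ lies in $R_j$ and misses the earlier strips. The shallow points give $g_{j+1}\ge g_j+0.999$. A candidate with $z\ge\frac13$ or $|y-p|\ge\frac12$ falls short of this value. So the maximum in Eq. (13) lies on the unit circle around a node of strip $j$. Consequently strip $j+1$ is new, it lies in $R_{j+1}$, and $g_{j+1}\le r_{j+1}$.

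For the converse, let $x=(r_{j+1}(y),y)$. Take a chain of at most $j+1$ steps from a node of $R_0$ to $x$. Let $v_m$ be its point $m$ steps before $x$. No chain of $m$ steps from $v_m$ reaches $x+se_1$ with $s>0$.

For $m<m'\le2m$, the angle $\phi$ at $x$ between $v_m$ and $v_{m'}$ obeys

$$|x-v_m|(1-\cos\phi)\le|x-v_m|+|v_m-v_{m'}|-|x-v_{m'}|.$$

For $m\le\log^3N$, (A4) gives $|x-v_m|\ge(1-4\beta_m)m$, and likewise for $m'$. Hence $\phi\le C\beta_m^{1/2}$. For larger $m$ we have $d(v_m,x)\ge m-C$, and likewise for $m'$. Then (A5) gives $\phi\le Cm^{-1/4}\log^{1/2}N$.

The constants here are absolute. Summed over $m=1,2,4,\dots$, the angles total at most $Ck_0^{-1/6}+o(1)<0.01$.

The whole chain advances at least $0.998(j+1)$ in the direction $e_1$, so its overall direction is within an angle $0.07$ of $e_1$. Its last step thus has transverse component at most $1/10$.

The node $v_1$ lies below $r_j=g_j$. Its depth is less than $\frac13$, by the comparison made above. It is therefore a point of layer $j$, and $r_{j+1}(y)\le g_{j+1}(y)$. Finally, the new slope is at most $|\kappa'(1/10)|<1/9$. ∎

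Let $M/2\le j\le M$ and $y^2\le MZ$. By Eq. (2), a chain of $j$ steps spans at most $j/\nu+CZ$. By Eq. (2) and (A4), the flood from the tent covers the disc of radius $j/\nu-CZ$ about the origin. Lemma 1 thus shows that it is likely that

$$j/\nu-CZ\le g_j^{\rm tent}(y)\le g_j^{\rm level}(y)\le j/\nu+CZ.\tag{14}$$

This is a statement about the layers alone. It implies that the optimal path from the tent starts within $CZ$ of the apex, since the same path is available from the level profile.

### 5.2 Sparse sources

Put $n=\lfloor M\rfloor$, $W=(MZ)^{1/2}N^{-\varepsilon/2}$ and $J=\lceil10/\varepsilon\rceil$. Replace layer 0 by *sources*. Their positions have density $1/W$, and their depths have probability density $Jz^{J-1}$ on $[0,1]$.

A path to the target $y$ picks a point $(p_j,z_j)$ in each layer $j<n$ and ends at $p_n=y$. Its value is $\sum_{j<n}[\kappa(p_{j+1}-p_j)-z_j]$. Let $G_y$ be the largest value, and put

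$$F_y=\max(G_y,0),\qquad V(y)=\mathbb E(F_y-F_0)^2.$$

For each fixed $y$, it is likely that $|G_y-n/\nu|\le CZ$. The upper bound follows from the level profile in Eq. (14).

For the lower bound, take a source within $W\log^2N$ of $y$. Centre a tent at its position and start the tent in layer $\lceil C'Z\rceil$. The optimal path from this tent begins within $CZ$ of the apex. For large $C'$, the source reaches that starting point through shallow points by steps of positive value. Eq. (14) gives the bound.

Since $0\le F_y\le n$, we conclude that

$$V(W/2)\le CZ^2.\tag{15}$$

### 5.3 An identity for the variance

Optimal paths are almost surely unique. Two of them that share a point therefore coincide from the source up to that point. They cannot change order, because uncrossing two steps increases the total value, by strict concavity of $\kappa$.

Suppose that the optimal paths to $0$ and $y>0$ share a source. Their last common point, at position $p$, is the *branch point*. Let $p^0<p^y$ be their next positions, and put

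$$\theta=\kappa'(p^0-p)-\kappa'(p^y-p)\ge p^y-p^0.$$

Let $\Delta$ be the smaller of the losses in $F_0$ and $F_y$ caused by deleting the branch point. Without a common source, put $\Delta=\theta=0$.

**Lemma 2.** $V'(y)=2\,\mathbb E[\Delta\theta]$.

*Proof.* The variable $F_y$ is bounded and depends on a bounded region. It is Lipschitz in $y$ and in the position of each point. Write $\partial_x$ for the derivative in the position of the point $x$. Translation invariance gives $dF_y/dy=-\sum_x\partial_xF_y$ and $\mathbb EF_y^2=\mathbb EF_0^2$. Hence

$$V'(y)=2\,\mathbb E\sum_xF_0\,\partial_xF_y.$$

Let $a(x)$ and $b(x)$ be the gains in $F_0$ and $F_y$ from adding a point $x$. Denote their derivatives in position by primes. With $dx$ the intensity measure, the Mecke formula (A1) gives

$$V'(y)=2\,\mathbb E\int(F_0+a)\,b'\,dx=2\,\mathbb E\int\min(a,b)\,(b'-a')\,dx.$$

For the second equality, note that $a$ and $b$ have compact support. Thus $\int b'=0$. Also $ab'-\min(a,b)(b'-a')$ integrates to zero: it is the derivative of the continuous function equal to $a^2/2$ for $a\le b$ and to $ab-b^2/2$ for $a\ge b$.

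Apply (A1) backwards. The result is a sum, over the points common to both paths, of the smaller deletion loss times $\partial_xF_y-\partial_xF_0$. This difference equals $\theta$ at the branch point and vanishes at the other common points. ∎

### 5.4 The branch point is not degenerate

Put $\delta=\rho^{-2/3}N^{-\varepsilon}$, $\zeta=\rho^{-1/3}N^{-2\varepsilon}$ and $w=\rho^{-1/3}\log^2N$.

**Lemma 3.** *For $3w\le y\le W/2$ we have $\mathbb P(\Delta\ge\delta,\ \theta\ge\zeta)\ge c$.*

*Proof. Common source.* The optimal source is monotone in the target. Along the targets $0,y,2y,\dots$, it therefore changes at most once per source. By stationarity, two consecutive targets have different sources with probability at most $y/W\le\frac12$.

*Small steps.* Put $w_0=\rho^{-1/3}\log^{2/3}N$. It is likely that every interval of length $w_0$ in $|p|\le N^2$ contains a point of depth at most $w_0^2$, in each layer $j\ge1$.

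Take a path within $4\delta$ of optimal, and a stretch of it with $m$ steps $u_j$ of mean $\bar u$. Compare it with a path through such points along the chord of the stretch. The terms linear in the deviations from $\bar u$ cancel, leaving

$$\sum(u_j-\bar u)^2+\sum_{\text{interior}}z_j\le Cmw_0^2.$$

So all depths outside layer 0 are at most $Cw_0^2\le w^2$. Also, bisecting a stretch changes the mean step by at most $Cw_0$. Comparison with a nearly straight path from the nearest source bounds the overall mean step by $Cw_0$. After $O(\log N)$ bisections, we find that every step is at most $w$.

*No long degenerate stretches.* Consider one layer $j\ge1$ and a window of width $CJw$. It contains a point of depth below $4\delta$ with probability at most $N^{-\varepsilon+o(1)}$. The same bound holds for two points of depth at most $w^2$ whose positions differ by less than $\zeta$. By the choice of $J$, it is likely that neither happens in $J$ consecutive layers of any window. It is also likely that all relevant sources have depth at least $4\delta$.

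With probability at least $\frac13$, the two optimal paths thus have positive values and form a tree $\mathcal T$ with three marked layers $i_0\le i_1<i_2<n$:

- The branch point is in layer $i_1$.
- The common point $x_*$ in layer $i_0\ge i_1-J$ has depth at least $4\delta$.
- Layer $i_2\le i_1+J$ is the first in which the branches are at least $\zeta$ apart.

For a fixed tree with these properties, let $\Pi$ be an independent copy of the layers. Let $\pi(\mathcal T)$ be the probability that, in $\Pi\cup\mathcal T$, both paths of $\mathcal T$ are optimal and all paths within $4\delta$ of optimal have steps at most $w$. By (A1),

$$\int\pi(\mathcal T)\,d\mathcal T\ge\tfrac13.\tag{16}$$

*Modification.* Delete the points of the branch to $y$ strictly between layers $i_1$ and $i_2$, and let this path use the other branch there. It loses some value $\xi\ge0$. The opposite exchange also has a nonnegative loss. In the sum of the two losses only the steps into layer $i_2$ remain. Hence $\xi\le C\zeta w\le\delta$.

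Next lower the depth of $x_*$ by $2\delta$. Raise by $\xi$ the depth of the point in layer $i_2$ on the branch to $0$. Call the new tree $\mathcal T'$. Both of its paths have gained $2\delta-\xi\ge\delta$.

Obtain $\Pi'$ from $\Pi$ by raising by $2\delta$ all depths in the following box: layers $i_0+1,\dots,i_2$, and positions within $2Jw$ of $x_*$.

Consider any path to either target in $\Pi'\cup\mathcal T'$. Its value is at most the old optimum if it avoids $x_*$, or uses a point of $\Pi'$ in the box, or has a step longer than $w$. Every other path follows $\mathcal T'$ from layer $i_0$ to layer $i_2$. There it either pays the added depth $\xi$, or has lost $\xi$ relative to the deleted branch. So it exceeds the old optimum by at most $2\delta-\xi$.

It follows that $\mathcal T'$ is optimal, with $\Delta\ge\delta$ and $\theta\ge\zeta$.

*Probabilities.* The law of $\Pi'$ is that of $\Pi$ conditioned on having no depth below $2\delta$ in the box. This condition has probability at least $\exp(-C\rho\delta w)\ge\frac12$.

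For fixed marked layers and fixed deleted points, the map $\mathcal T\mapsto\mathcal T'$ shifts two depths by amounts that do not depend on them. It is thus injective and preserves Lebesgue measure. It lowers the source density by a factor of at most $2^J$.

Given $\mathcal T'$, each deleted point ranges over a set of intensity at most $2\rho\zeta w^2\le1$. The marked layers have at most $(J+1)^2$ possible values. A second use of (A1) bounds the integral in Eq. (16) by $C\,\mathbb P(\Delta\ge\delta,\theta\ge\zeta)$. ∎

Lemmas 2 and 3 give

$$V(W/2)\ge c\,\delta\zeta W=cN^{\varepsilon}Z^2.$$

This contradicts Eq. (15) and proves Proposition 2. ∎

### 5.5 Near the connectivity threshold

To prove Proposition 3, assume Eq. (2) with $Z=M^{1/5}N^{-\varepsilon}$. Let $F=d(0,y)$ with $y=Me_1/(2Q)$. Then $\operatorname{Var}F\le CZ^2$. Cutting the optimal path at any of its points and applying Eq. (2) shows that it likely stays in a tube of length $CM$ and width $C\sqrt{MZ}$.

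Put $m=\lceil C_1\rho^{2/3}\rceil$. Call $m$ consecutive hops *taut* if their endpoints are more than $m-2$ apart. For one of $Cm$ fixed directions $u$, the deficits $s=1-(\text{step})\cdot u$ of these hops then sum to at most 3. Steps with deficit in $ds$ fill an area at most $C\sqrt s\,ds$. The expected number of taut sequences from a given node is therefore at most

$$Cm\,e^{3m}\Big(C\rho\int_0^\infty\sqrt s\,e^{-ms}\,ds\Big)^m\le\tfrac12$$

for large $C_1$. By (A1), it is likely that no relevant path contains $\log^2N$ consecutive taut sequences.

In every transverse slab of width $3m\log^2N$ between its endpoints, the optimal path thus contains a walk or $m$ hops that are not taut. Such hops can be replaced by $m-1$ hops through added nodes, each placed with tolerance $c/m$. The cost of a walk can be lowered by at least 1 with three added nodes.

Each such improvement fits into a square $A$ of side $4m$ with corners in $m\mathbb Z^2$. It is therefore likely that at least $MN^{-o(1)}$ of the squares meeting the tube are *improvable* in this way.

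Add $m$ uniform points to $A$, one at a time. The expected total decrease of $F$ is at least $(cm^{-4})^m\,\mathbb P(A\text{ improvable})$.

After $j$ additions, the configuration has density $n_A(n_A-1)\cdots(n_A-j+1)/(\rho|A|)^j$ with respect to the Poisson law, where $n_A$ counts its nodes in $A$. This density is at most $(\log N)^m$ outside probability $N^{-10}$. Since $m=O(\log^{2/3}N)$, all these factors are $N^{\pm o(1)}$. Writing $\Gamma_x\ge0$ for the decrease of $F$ from adding the single node $x$, we obtain

$$\int_A\mathbb E\Gamma_x\,dx\ge N^{-o(1)}\,\mathbb P(A\text{ improvable})-N^{-9}.$$

Sum over $A$, and apply the variance bound of (A1) and the Cauchy–Schwarz inequality:

$$CZ^2\ge N^{-o(1)}\frac{M^2}{M\sqrt{MZ}}.$$

This forces $Z\ge M^{1/5}N^{-o(1)}$, a contradiction. ∎

## 6 Conclusion and Outlook

The most-critical-node effect observed in Ref. [3] persists for arbitrarily large networks. Under shortest-path routing, (i) a common power limits the throughput exponent to $2/5$, (ii) at degree $k_0\log N$ the limit is $1/3$, below the fitted $0.38$, (iii) tie-breaking, scheduling and moderate detours cannot lift that limit, and (iv) two power levels suffice for the exponent $1/2$.

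These statements are asymptotic and involve large constants, so they do not conflict with fits for $N\le2000$. We have not proved a matching lower bound for model I. KPZ scaling suggests that $\min\{(Nk)^{1/3},(N/k)^{1/2}\}$ is its true order, which would put the best degree near $N^{1/5}$. This remains a conjecture.

Theorem 2 uses a periodic schedule, and its analogue for random contention is open. So is the minimum-degree model, where adding a node can remove links and (A2) no longer applies.

## 7 Appendix: auxiliary facts

**(A1) Poisson calculus** [20]. For a Poisson process $\Pi$ with intensity measure $dx$, the Mecke formula reads

$$\mathbb E\sum_{x\in\Pi}f(x,\Pi)=\int\mathbb Ef(x,\Pi\cup\{x\})\,dx.$$

It holds likewise for tuples of distinct points. For square-integrable $F$, the first term of the chaos expansion gives

$$\operatorname{Var}F\ge\int\big(\mathbb E[F(\Pi\cup\{x\})-F(\Pi)]\big)^2dx.$$

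**(A2) Disjoint occurrence** [21]. Let an increasing event of a Poisson process in a bounded region have probability $p$. The probability that $r$ disjoint sets of points each witness it is at most $p^r$.

**(A3) Integral flows** [22]. A feasible minimum-cost flow problem with integer capacities and integer value has an integral optimum. With unit node capacities and nonnegative costs, this optimum yields node-disjoint paths. In Sect. 4.2, the arcs from the source and to the sink cost $\nu|a-x|$ and $\nu|y-b|$.

**(A4) Short chains.** Let $k\ge k_0\log N$, and consider points within $N^3$ of the origin. It is likely that every disc of radius $1/100$ contains a node. Points at distance $t$ are then joined by a chain of at most $1+2t$ steps. Hence any $x,y$ are joined by a chain of at most $d(x,y)$ steps.

For $m\le2\log^3N$, put

$$\beta=\beta_m=\max\Big\{\Big(\frac{50\log N}{\rho m}\Big)^{1/3},\ (\log N)^{-1/3}\Big\}\le\frac1{100}.$$

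*It is likely that any two points at distance at most $(1-4\beta)m$ are joined by a chain of at most $m$ steps.*

Only distances above $(m-1)/2$ need proof. Divide the segment into $m-\lfloor\beta m\rfloor$ equal parts, each of length at most $1-2\beta$. Consider the discs of radius $\beta/2$ at the division points. More than $\beta m$ of them are empty with probability at most

$$\big(me^{-\pi\rho\beta^2/4}\big)^{\lfloor\beta m\rfloor+1}\le e^{-\rho\beta^3m/2}\le N^{-25}.$$

Take one node from each occupied disc. At an empty disc use two nodes instead, about one third of the spacing before and after it. A union bound over endpoints on a grid of mesh $1/N$ completes the proof.

**(A5) Nearly additive triples.** *The following is likely for all $x,v,y$ within $N^3$ of the origin. If $d(x,v)+d(v,y)\le d(x,y)+C$, then*

$$|x-v|+|v-y|-|x-y|\le C\varphi(|x-y|),\qquad\varphi(t)=\sqrt{1+t}\,\log N.$$

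An optimal path over distance $t$ meets $O(1+t)$ unit cells and has boundedly many nodes in each. Changing the configuration raises $d$ by at most $C$ per changed cell on this path. Talagrand's convex distance inequality [23] therefore gives

$$\mathbb P\big(|d-\operatorname{median}d|\ge s\big)\le4e^{-cs^2/(1+t)}.$$

So it is likely that $|d-\bar d(t)|\le\varphi(t)$ for all pairs at once. Cutting an optimal path over distance $t+s$ at the circle of radius $t$ shows that $\bar d(t+s)\ge\bar d(t)+s-C\varphi(t+s)$.

Now put $t=|x-y|$ and $t+s=|x-v|+|v-y|$, which is at most $C(1+t)$. Subadditivity and the hypothesis give $\bar d(t+s)\le\bar d(t)+C\varphi(t)$. Hence $s\le C\varphi(t)$.

## References

[1] P. Gupta and P.R. Kumar, IEEE Trans. Inf. Theory 46 (2000) 388.

[2] M. Franceschetti, O. Dousse, D. Tse and P. Thiran, IEEE Trans. Inf. Theory 53 (2007) 1009.

[3] W. Krause, I. Glauche, R. Sollacher and M. Greiner, *Impact of network structure on the capacity of wireless multihop ad hoc communication*, arXiv:cond-mat/0403194.

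[4] W. Krause, J. Scholz and M. Greiner, *Optimized network structure and routing metric in wireless multihop ad hoc communication*, arXiv:cs/0503010.

[5] J. Gao and L. Zhang, IEEE Trans. Parallel Distrib. Syst. 20 (2009) 171.

[6] D. Aldous, Ann. Probab. 35 (2007) 397.

[7] M. Kardar, G. Parisi and Y.-C. Zhang, Phys. Rev. Lett. 56 (1986) 889.

[8] A.P. Kartun-Giles, M. Barthelemy and C.P. Dettmann, Phys. Rev. E 100 (2019) 032315.

[9] B. Dembin, D. Elboim and R. Peled, Geom. Funct. Anal. 34 (2024) 733.

[10] M. Balázs, S. Bhattacharjee, K. Das and D. Harper, *Road layout in the KPZ class*, arXiv:2403.16268.

[11] R. Basu, C. Hoffman and A. Sly, Commun. Math. Phys. 389 (2022) 1.

[12] R. Basu, V. Sidoravicius and A. Sly, *Rotationally invariant first passage percolation: Concentration and scaling relations*, arXiv:2312.14143.

[13] S. Armstrong and A. Bou-Rabee, *Fluctuation bounds for rotationally invariant first-passage percolation*, arXiv:2610.42124.

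[14] C.M. Newman, *A surface view of first-passage percolation*, in Proc. ICM Zürich 1994, Birkhäuser, Basel (1995).

[15] C. Licea, C.M. Newman and M.S.T. Piza, Probab. Theory Relat. Fields 106 (1996) 559.

[16] *A strict inequality for the time constant of planar random metrics, with an application to proposed variance bounds of order $n^{2/3}$*, arXiv:2612.45403.

[17] *Local jumps of Busemann functions in uniform last-passage percolation*, arXiv:2612.38671.

[18] S.R. Kulkarni and P. Viswanath, IEEE Trans. Inf. Theory 50 (2004) 1041.

[19] M. Penrose, *Random Geometric Graphs*, Oxford University Press, Oxford (2003).

[20] G. Last and M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press, Cambridge (2017).

[21] J. van den Berg, J. Appl. Probab. 33 (1996) 420.

[22] R.K. Ahuja, T.L. Magnanti and J.B. Orlin, *Network Flows*, Prentice Hall, Englewood Cliffs (1993).

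[23] M. Talagrand, Publ. Math. IHÉS 81 (1995) 73.
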